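# Hodge theory of the characteristic Laplacian and Griffiths' conjecture on characteristic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daniel and Ma proved that the characteristic Laplacian of a non-involutive holomorphic distribution never preserves the bigrading of forms. We determine exactly when it does. We then show that, on compact quotients of period domains, its *kernel* is nevertheless bigraded and computes the characteristic cohomology in an explicit range of degrees. This proves Griffiths' conjecture on Hodge structures on characteristic cohomology in that range. The range is optimal for all non-classical period domains of weight two, and for those of weight three with $h^{3,0}<h^{2,1}$.

## 1. Introduction

Let $(X,g)$ be a connected Hermitian manifold and $W\subset T^{1,0}X$ a holomorphic subbundle. Let $\mathcal J$ be the differential ideal generated by the complex 1-forms vanishing on $W\oplus\overline W$. The *characteristic cohomology* $H^\bullet_{\mathcal J}(X)$ is the cohomology of $\mathcal Q=\Omega^\bullet(X)/\mathcal J$.

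Let $E^\bullet$ be the quotient of $\Lambda^\bullet W^*$ by the ideal generated by the forms $d\theta|_W$, where $\theta$ is a local holomorphic 1-form annihilating $W$. As in [DM], we assume that each $E^p$ has constant rank. Then
$$\mathcal Q^{p,q}=C^\infty(X,E^p\otimes\overline{E^q}),\qquad d_{\mathcal Q}=\partial_{\mathcal Q}+\bar\partial_{\mathcal Q}.$$
Identifying $\mathcal Q$ with $\mathcal J^\perp$ defines the *characteristic Laplacian* $\Delta_{\mathcal Q}=d_{\mathcal Q}d_{\mathcal Q}^*+d_{\mathcal Q}^*d_{\mathcal Q}$. Let $\mathcal H^m$ be its kernel on $\mathcal Q^m$.

Write $H^{p,q}_{\mathcal J}$ for the classes of closed elements of $\mathcal Q^{p,q}$, and $F^p\subset H^m_{\mathcal J}$ for the classes of closed elements of $\bigoplus_{p'\ge p}\mathcal Q^{p',m-p'}$. Call $H^m_{\mathcal J}$ *pure* if $F$ defines a real Hodge structure of weight $m$, that is, if $H^m_{\mathcal J}=F^p\oplus\overline{F^{m-p+1}}$ for all $p$.

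Suppose that $W\ne T^{1,0}X$ is bracket-generating and *equiregular*, meaning that $W^1=W$ and $W^{j+1}=W^j+[W,W^j]$ are subbundles. At each $z\in X$ we get a graded nilpotent Lie algebra $\mathfrak n_z=\bigoplus_j W^j_z/W^{j-1}_z$. Give the dual of its $j$-th summand weight $j$, and put
$$\nu=\max\{k:\ H^p(\mathfrak n_z)\text{ is concentrated in weight }p\text{ for all }p\le k\text{ and all }z\}\ \ge 1 .$$

### 1.1. Previous results

Green, Griffiths and Kerr [GGK] asked for necessary and sufficient conditions for $\Delta_{\mathcal Q}$ to preserve the bigrading. The motivation was the following conjecture of Griffiths, as stated in [DM, Conjecture 0.1].

> If $X=\Gamma\backslash D$ is a smooth compact quotient of a period domain with bracket-generating horizontal distribution, then $H^m_{\mathcal J}(X)$ carries a natural pure real Hodge structure of weight $m$ for $m\le m_0$, where $m_0$ is an integer determined by the Pfaffian system.

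The integer $m_0$ is not specified there, so finding it is part of the problem. The best earlier results I know are these.

- Daniel and Ma [DM] proved that $\Delta_{\mathcal Q}$ can preserve the bigrading only if $W$ is involutive. For $W=T^{1,0}X$ they proved that it does so exactly when $g$ is Kähler. They also gave contact threefolds, with particular metrics, on which $\Delta_{\mathcal Q}$ is not hypoelliptic in degree 2.
- Up to degree $\nu$, the complex $\mathcal Q$ agrees with Rumin's complex. The work of Rumin [Ru1, Ru2] and Dave–Haller [DH] therefore gives hypoellipticity in degrees $m<\nu$.
- On period domains, the invariant characteristic classes have type $(p,p)$ [CGG] and were computed by Robles [Ro1]. Robles [Ro2] also proved a Poincaré lemma identifying characteristic and de Rham cohomology in degrees $m<\nu$. This comparison does not supply a Hodge structure, since $\Gamma\backslash D$ is not Kähler in general.

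### 1.2. New results

Let $\mathbf H=\sum_a \operatorname{pr}_{W_{\mathbb R}}\nabla^{LC}_{e_a}e_a$ be the mean curvature vector of $W_{\mathbb R}^\perp$, where $(e_a)$ is an orthonormal frame of $W_{\mathbb R}^\perp$. The first theorem answers the question of [GGK] completely, and contains both bigrading theorems of [DM].

**Theorem A.** *The following are equivalent.*

1. *$\Delta_{\mathcal Q}$ preserves the bigrading.*
2. *$\Delta_{\mathcal Q}$ preserves $\mathcal Q^{0,1}$.*
3. *$W$ is involutive, $g$ is Kähler on every leaf, and $\mathbf H^{1,0}$ is holomorphic along every leaf.*

The second theorem doubles the range of hypoellipticity.

**Theorem B.** *Let $W\neq T^{1,0}X$ be equiregular and bracket-generating. For every Hermitian metric, $\Delta_{\mathcal Q}$ is hypoelliptic in all degrees $m<2\nu$. If $X$ is compact, then in these degrees $\mathcal H^m$ is finite-dimensional and*
$$\mathcal Q^m=\mathcal H^m\oplus d_{\mathcal Q}\mathcal Q^{m-1}\oplus d^*_{\mathcal Q}\mathcal Q^{m+1},\qquad \mathcal H^m\cong H^m_{\mathcal J}(X).$$
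*For a contact distribution on a manifold of dimension $2n+1$ one has $\nu=n$. In that case, for every metric, $\Delta_{\mathcal Q}$ is not hypoelliptic in degree $2n$ and $\dim\mathcal H^{2n}=\infty$.*

For the main theorem, let $G$ be a connected linear semisimple group with complexified Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $K$ be a maximal compact subgroup, and assume that it contains a Cartan subgroup $T$ of $G$. Let $e\in\mathfrak t_{\mathbb R}=i\operatorname{Lie}(T)$ define a grading $\mathfrak g=\bigoplus_{j\in\mathbb Z}\mathfrak g_j$ such that
$$\mathfrak k=\mathfrak g_{\rm even},\qquad \mathfrak p=\mathfrak g_{\rm odd},\qquad \mathfrak g_{-1}\text{ generates }\mathfrak g_{<0},\qquad \mathfrak g_2\neq0 .$$
Let $V\subset K$ be the centralizer of $e$. Then $D=G/V$ is a complex manifold with $T^{1,0}D=G\times_V\mathfrak g_{<0}$ and horizontal distribution $W=G\times_V\mathfrak g_{-1}$. This covers the connected period domains and Mumford–Tate domains with bracket-generating $W\neq T^{1,0}D$. Fix a $G$-invariant Hermitian metric.

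The *degree* of a root $\alpha$ is $\alpha(e)$. For $x\in\mathfrak t_{\mathbb R}$ put
$$R(x)=\#\{\text{roots }\alpha\text{ of odd degree with }\alpha(x)>0\}.$$
Let $\pi_x$ be the Vogan–Zuckerman representation attached to $x$, recalled in §5.1. Call $x$ *tame* if every root of nonzero even degree vanishes on $x$, and put
$$r=\min\{R(x): x\text{ is not tame}\}.$$

**Theorem C.** *Let $\Gamma\subset G$ be a torsion-free cocompact lattice, $X=\Gamma\backslash D$, and $m<2\nu$. The following are equivalent.*

*(a) For all $k\le m$, we have $\mathcal H^k=\bigoplus_{p+q=k}\mathcal H^k\cap\mathcal Q^{p,q}$.*

*(b) For all $k\le m$, the space $H^k_{\mathcal J}(X)$ is pure.*

*(c) If $\pi_x$ occurs in $L^2(\Gamma\backslash G)$ and $R(x)\le m$, then $x$ is tame.*

*When they hold, $H^k_{\mathcal J}=\bigoplus_{p+q=k}H^{p,q}_{\mathcal J}$ for $k\le m$. Moreover $r\ge\nu$. In particular, Griffiths' conjecture holds with*
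$$m_0=\min(2\nu,r)-1\ \ge\ \nu-1 .$$

These Hodge structures are natural. By the definition of $H^{p,q}_{\mathcal J}$, they do not depend on the metric. They are compatible with products and with pullback by horizontal holomorphic maps from compact Kähler manifolds. If $\Gamma$ acts freely but has torsion, pass to a torsion-free normal subgroup of finite index and take invariants.

**Corollary D.** *Let $D$ be a connected non-classical period domain of weight $n\ge2$ with all $h^{p,n-p}\ne0$, and put $h=\min_{0<p<n}h^{p,n-p}$. For every $\Gamma$, the space $H^m_{\mathcal J}(\Gamma\backslash D)$ is pure for $m<m_*$, where $m_*$ is given below. In the cases listed in the last column, $H^{m_*}_{\mathcal J}(\Gamma\backslash D)$ is not pure for some $\Gamma$.*

| weight | $m_*$ | proved optimal |
|---|---|---|
| $2$ | $h^{1,1}$ | always |
| $3$ | $\min(2h,\ h^{3,0}+h^{2,1})$ | if $h^{3,0}<h^{2,1}$ |
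| $4$ | $\min(2h,\ h^{2,2}+2h^{4,0})$ | if $h^{2,2}+2h^{4,0}<2h$ |
| $\ge5$ | $2h$ | — |

I do not determine the optimal bound when $m_*=2h$. The range $m<m_*$ can contain non-invariant classes. For example, in weight two with $2h^{2,0}<h^{1,1}$, the cycles of [MR] give such classes in degree $2h^{2,0}$.

## 2. Proof of Theorem A

Clearly (1) implies (2).

**(2) implies (3).** The component of $\Delta_{\mathcal Q}$ from $\mathcal Q^{0,1}$ to $\mathcal Q^{1,0}$ is $S=\partial_{\mathcal Q}\bar\partial^*_{\mathcal Q}+\bar\partial^*_{\mathcal Q}\partial_{\mathcal Q}$. Daniel and Ma computed its principal symbol. We compute the whole operator.

Extend $g$ complex-bilinearly. Let $\nabla$ be the Chern connection of $W$, and let $(X_i)$ be a local holomorphic frame of $W$ with dual frame $(\alpha^i)$. For sections $U,Y,Z$ of $W$, define tensors
$$\tau(Y,Z)=\nabla_YZ-\nabla_ZY-[Y,Z]\in T^{1,0}X,\qquad \kappa(U)=\operatorname{div}U-\sum_i\alpha^i(\nabla_{X_i}U).$$
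Here the divergence is taken on $X$.

Write $u\in\mathcal Q^{0,1}$ as $u=g(U,\cdot)$ with $U$ a section of $W$. Then
$$\bar\partial^*_{\mathcal Q}u=-\operatorname{div}U,\qquad \partial_{\mathcal Q}u=\sum_i a^i\wedge g(X_i,\cdot),\quad\text{where }a^i(Y)=\alpha^i(\nabla_YU).$$
For $s\in\mathcal Q^{1,0}$ we have $\bar\partial_{\mathcal Q}s=\sum_j\bar\alpha^j\wedge\nabla_{\bar X_j}s$. Hence $\langle\partial_{\mathcal Q}u,\bar\partial_{\mathcal Q}s\rangle=-\sum_i\langle a^i,\nabla_{\bar X_i}s\rangle$ pointwise. Integration by parts gives
$$\bar\partial^*_{\mathcal Q}\partial_{\mathcal Q}u=\sum_i(\nabla_{X_i}+\operatorname{div}X_i)\,a^i .$$
With $\nabla^2_{Y,Z}=\nabla_Y\nabla_Z-\nabla_{\nabla_YZ}$, these formulas become
$$(\bar\partial^*_{\mathcal Q}\partial_{\mathcal Q}u)(Y)=\sum_i\alpha^i(\nabla^2_{X_i,Y}U)+\kappa(\nabla_YU),$$
$$(\partial_{\mathcal Q}\bar\partial^*_{\mathcal Q}u)(Y)=-\sum_i\alpha^i(\nabla^2_{Y,X_i}U)-\kappa(\nabla_YU)-(\nabla_Y\kappa)(U).$$
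The Chern curvature has no $(2,0)$-part, so $\nabla^2_{Z,Y}-\nabla^2_{Y,Z}=\nabla_{\tau(Y,Z)}$. Therefore
$$(Su)(Y)=\sum_i\alpha^i\big(\nabla_{\tau(Y,X_i)}U\big)-(\nabla_Y\kappa)(U).$$
The 1-jet of $U$ at a point is arbitrary. So $S=0$ if and only if $\tau=0$ and $\nabla_Y\kappa=0$ for all $Y\in W$.

The condition $\tau=0$ says that $W$ is involutive and that the Chern connection of each leaf is torsion-free. Thus each leaf $L$ is Kähler, and
$$\kappa(U)=\operatorname{div}U-\operatorname{div}_LU=\sum_ag(\nabla^{LC}_{e_a}U,e_a)=-g(U,\mathbf H).$$
The second condition now says that $\nabla_{\bar Y}\mathbf H^{1,0}=0$ for all $Y\in W$. This proves (3).

**(3) implies (1).** In this case $\mathcal Q$ is the leafwise de Rham complex. In a foliation chart, write the volume density as $e^f\,dv_L\,dt$, where $t$ denotes the transverse coordinates. The last displayed formula gives $\operatorname{grad}_Lf=-\mathbf H$. Hence $d_{\mathcal Q}^*=e^{-f}d_L^*e^f=d_L^*+\iota_{\mathbf H}$, and Cartan's formula gives
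$$\Delta_{\mathcal Q}=\Delta_L+\mathcal L_{\mathbf H}.$$
The first term preserves types because $L$ is Kähler. The second does so because $\mathbf H$ is real holomorphic on $L$. ∎

The condition on $\mathbf H$ is not automatic, and it does not force $\mathbf H=0$. Let $C$ be a flat elliptic curve. Take $X=\mathbb P^1\times C$, $W=T\mathbb P^1$ and $g=g_{FS}+e^fg_C$, with $f$ a real function on $\mathbb P^1$. Then $\mathbf H=-\operatorname{grad}f$. The bigrading is preserved when $f$ is a height function, but not for general $f$.

## 3. An algebraic lemma

Let $\mathfrak n=\bigoplus_{j\ge1}\mathfrak n_j$ be a graded complex nilpotent Lie algebra generated by $\mathfrak n_1$. Let $\Lambda=\Lambda^\bullet\mathfrak n^*$, with its Chevalley–Eilenberg differential $\partial_0$. Put
$$E=\Lambda^\bullet\mathfrak n_1^*/(\partial_0\mathfrak n_2^*),\qquad I=\ker(\Lambda\to E).$$
For $\mathfrak n=\mathfrak n_z$, this $E$ is the fibre at $z$ of the bundle in §1.

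The weight-$p$ part of $\Lambda$ is a subcomplex. Its top term is $\Lambda^p\mathfrak n_1^*$ and its top cohomology is $E^p$. The weight-$p$ part of $I$ is the same complex with the top term replaced by the coboundaries. Hence
$$H^p(\mathfrak n)=E^p\oplus H^p(I),\tag{3.1}$$
where $H^p(I)$ is the part of weight greater than $p$. For the algebras $\mathfrak n_z$ this gives
$$H^p(I)=0\quad\text{for }p\le\nu.\tag{3.2}$$

Let a compact group $V$, possibly trivial, act on $\mathfrak n$ by graded automorphisms. Let $M$ be a direct sum of finite-dimensional representations of $V$. Put
$$A=(\Lambda\otimes\bar\Lambda\otimes M)^V,\quad A'=(I\otimes\bar\Lambda\otimes M)^V,\quad A''=(\Lambda\otimes\bar I\otimes M)^V,$$
$$Q=A/(A'+A'')=(E\otimes\bar E\otimes M)^V .$$
Suppose that $A$ has a differential which preserves $A'$ and $A''$, and which equals $\partial_0+\bar\partial_0$ plus terms that strictly raise the total weight.

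**Lemma 1.** *Assume (3.2). If $m<2\nu$ and $H^k(A')=H^k(A'')=0$ for $k=m,m+1$, then $H^m(A)\cong H^m(Q)$.*

*Proof.* Filter $A'\cap A''=(I\otimes\bar I\otimes M)^V$ by total weight, as in Rumin's construction [Ru2]. The filtration is finite, and the graded complex has cohomology $(H(I)\otimes H(\bar I)\otimes M)^V$. By (3.2), $H^k(A'\cap A'')=0$ for $k\le2\nu+1$. The Mayer–Vietoris sequence
$$H^k(A')\oplus H^k(A'')\to H^k(A'+A'')\to H^{k+1}(A'\cap A'')$$
then gives $H^k(A'+A'')=0$ for $k=m,m+1$. The lemma follows. ∎

## 4. Proof of Theorem B

We use the Rockland theorem for filtered manifolds, [DH, Theorem A] and its corollaries. Let $P$ be a differential operator. Suppose that at every point, and in every nontrivial irreducible unitary representation of the osculating group, the Heisenberg principal symbol of $P$ is injective on smooth vectors. Then $P$ is hypoelliptic. If in addition $P$ is formally self-adjoint and the manifold is compact, then $\ker P$ is finite-dimensional and $C^\infty=\ker P\oplus P(C^\infty)$.

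**Degrees $m<2\nu$.** The osculating algebra at $z$ is the real Lie algebra underlying $\mathfrak n=\mathfrak n_z$. Its complexification is the product $\mathfrak n\oplus\bar{\mathfrak n}$. Let $M$ be the space of smooth vectors of a nontrivial irreducible unitary representation of the osculating group. Apply §3, with $V$ trivial, to the Chevalley–Eilenberg complex $A=\Lambda\otimes\bar\Lambda\otimes M$.

Let $j$ be maximal such that the $j$-th layer of the real algebra acts nontrivially. By Schur's lemma this layer acts by imaginary scalars. So there is $Z\in\mathfrak n_j$ such that $Z$ and $\bar Z$ both act by nonzero scalars.

On the complex $\bar\Lambda\otimes M$, the Lie derivative along $\bar Z$ is null-homotopic. It is also invertible, being a nonzero scalar plus a nilpotent operator. Thus $H^\bullet(\bar{\mathfrak n},M)=0$, and likewise $H^\bullet(\mathfrak n,M)=0$. The double complexes $A$ and $A'$ are therefore exact in the $\bar{\mathfrak n}$-direction, and $A''$ is exact in the $\mathfrak n$-direction. All three are acyclic, so Lemma 1 gives $H^m(Q)=0$.

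In local frames,
$$d_{\mathcal Q}=\sum_i\big((\alpha^i\wedge) X_i+(\bar\alpha^i\wedge)\bar X_i\big)+\text{terms of order }0 .$$
Its Heisenberg symbol in the representation is thus the differential $\delta$ of $Q$, and the symbol of $\Delta_{\mathcal Q}$ is $\delta\delta^*+\delta^*\delta$. If the latter kills $v\in Q^m$, then $\delta v=\delta^*v=0$. By exactness $v=\delta v'$, so $\|v\|^2=\langle\delta^*v,v'\rangle=0$.

The Rockland theorem now gives hypoellipticity. For compact $X$ it gives $\dim\mathcal H^m<\infty$ and $\mathcal Q^m=\mathcal H^m\oplus\Delta_{\mathcal Q}\mathcal Q^m$. The stated decomposition follows because $d_{\mathcal Q}^2=0$.

**The contact case.** The Lefschetz decomposition for a symplectic vector space gives $\nu=n$ and $E^p=0$ for $p>n$. So $\mathcal Q^{2n}=\mathcal Q^{n,n}$ and $\mathcal Q^{2n+1}=0$.

Work in a Darboux chart with contact form $\theta=dz-\sum y_i\,dx_i$. We use the holomorphic version of Rumin's operator [Ru1]. For a holomorphic $n$-form $\alpha$, there is an $(n-1)$-form $\beta$, unique modulo $\theta$, with $\theta\wedge d(\alpha+\theta\wedge\beta)=0$. Put $\mathsf D\alpha=d(\alpha+\theta\wedge\beta)$.

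This holomorphic differential operator kills exact forms and multiples of $\theta$, and hence multiples of $d\theta$. It therefore descends to $E^n$ and satisfies $\mathsf D\partial_{\mathcal Q}=0$. It is nonzero, since
$$\mathsf D(y_1^2\,dx_1\wedge\dots\wedge dx_n)=-2\,\theta\wedge dy_1\wedge dx_2\wedge\dots\wedge dx_n .$$

Holomorphic and antiholomorphic scalar differential operators commute. So in holomorphic frames $P=\mathsf D\otimes\overline{\mathsf D}$ is a nonzero differential operator on $\mathcal Q^{n,n}$ with $Pd_{\mathcal Q}=0$. It follows that $\Delta_{\mathcal Q}P^*=d_{\mathcal Q}(Pd_{\mathcal Q})^*=0$.

Applying $P^*$ to a suitable Dirac mass gives a nonzero harmonic distribution supported at a point. Applying it to suitable smooth sections with disjoint compact supports gives infinitely many independent elements of $\mathcal H^{2n}$. ∎

## 5. Proof of Theorem C

### 5.1. Results from representation theory

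Put $\mathfrak n=\mathfrak g_{<0}$ and $\bar{\mathfrak n}=\mathfrak g_{>0}$. The osculating algebra of $W$ is $\mathfrak n$. Choose positive roots $\Sigma^+=\Sigma^+_{\mathfrak k}\sqcup\Sigma^+_{\mathfrak p}$ containing the roots of $\bar{\mathfrak n}$, with half sums $\rho=\rho_{\mathfrak k}+\rho_{\mathfrak p}$.

Let $\mathsf W\supset\mathsf W_K\supset\mathsf W_V$ be the Weyl groups. Put $\Phi_w=\Sigma^+\cap(-w\Sigma^+)$, and let $\mathsf W^1$ be the set of $w$ for which all roots in $\Phi_w$ have positive degree. Write $\langle B\rangle$ for the sum of a set $B$ of roots, and $U_\lambda$ for the irreducible $V$-module of highest weight $\lambda$. We use four theorems.

**(K)** Kostant [Ko]. The space $H^p(\bar{\mathfrak n})$ is the sum of the modules $U_{w\rho-\rho}$ over $w\in\mathsf W^1$ of length $p$. Here $w\rho-\rho=-\langle\Phi_w\rangle$. The $i$-th cohomology of $\bar{\mathfrak n}\cap\mathfrak k$ with values in the $K$-type of highest weight $\delta$ is a sum of modules $U_{\sigma(\delta+\rho_{\mathfrak k})-\rho_{\mathfrak k}}$, with $\sigma\in\mathsf W_K$ of length $\ell_K(\sigma)=i$.

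**(CO)** Casselman–Osborne [CO]. For a $(\mathfrak g,V)$-module $M$, the centre of $U(\mathfrak g)$ acts on the $U_\lambda$-isotypic part of $H^q(\bar{\mathfrak n},M)$ by the character with parameter $\lambda+\rho$. The analogous statement holds for $\mathfrak k$ and $\bar{\mathfrak n}\cap\mathfrak k$.

**(VZ)** Vogan–Zuckerman [VZ]. Each $x\in\mathfrak t_{\mathbb R}$ defines a $\theta$-stable parabolic subalgebra $\mathfrak q$ and an irreducible representation $\pi_x=A_{\mathfrak q}$, which depends only on the orbit $\mathsf W_Kx$. It satisfies $H^{R(x)}(\mathfrak g,K;\pi_x)\ne0$. Suppose that $x$ is $\Sigma_{\mathfrak k}^+$-dominant. Let $\mathfrak p_x$ be the sum of the positive eigenspaces of $x$ in $\mathfrak p$, and let $\delta_x$ be the sum of its roots. Then every $K$-type of $\pi_x$ has highest weight $\delta_x+\sum n_\alpha\alpha$, where $n_\alpha\ge0$ and $\alpha$ runs over the roots of $\mathfrak p_x$.

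**(SR)** Salamanca-Riba [SR]. An irreducible unitary representation of $G$ with infinitesimal character $\rho$ is isomorphic to some $\pi_x$.

Let $\mathfrak k'$ be the subalgebra generated by the $\mathfrak g_{2j}$ with $j\neq0$. It is a semisimple ideal of $\mathfrak k$. Write $\mathfrak k=\mathfrak k'\oplus\mathfrak k''$, where $\mathfrak k''$ is its centralizer in $\mathfrak k$. Then $\mathfrak k''\subset\mathfrak g_0$, and $x$ is tame if and only if $x\in\mathfrak k''$. Both tameness and $R(x)$ are invariant under $\mathsf W_K$ and under $x\mapsto-x$.

### 5.2. A lemma on roots

By (K), $\nu$ is the largest integer such that $\Phi_w$ consists of roots of degree one for all $w\in\mathsf W^1$ of length at most $\nu$.

**Lemma 2.** *Let $y\in\mathfrak t_{\mathbb R}$. If some root of degree at least two is positive on $y$, then at least $\nu$ roots of degree one are positive on $y$. Consequently $r\ge\nu$.*

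*Proof.* The group $\mathsf W_V$ preserves degrees. So we may assume that $\alpha(y)\le0$ for all $\alpha\in\Sigma^+$ of degree zero. Then $\{\alpha\in\Sigma^+:\alpha(y)>0\}=\Phi_w$ for some $w\in\mathsf W^1$. Indeed, take the chamber of $-y+\varepsilon y_0$, with $y_0$ regular dominant and $\varepsilon>0$ small.

The initial segments $w_j$ of a reduced word for $w$ satisfy $\Phi_{w_j}\subset\Phi_w$ and $|\Phi_{w_j}|=j$. In particular $w_j\in\mathsf W^1$. Since $\Phi_w$ contains a root of degree at least two, $w$ has length greater than $\nu$. The set $\Phi_{w_\nu}$ supplies the required roots.

If $x$ is not tame, apply this to $x$ or $-x$ to get $R(x)\geq\nu$. ∎

### 5.3. Decomposition of the complex

The space $L^2(\Gamma\backslash G)$ is a Hilbert sum of irreducible representations with finite multiplicities. Let $P_\pi$ be the projection onto the $\pi$-isotypic part. It preserves smooth functions, so it acts on
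$$\Omega^\bullet(X)=(\Lambda\otimes\bar\Lambda\otimes C^\infty(\Gamma\backslash G))^V$$
and on $\mathcal Q$. It preserves types and commutes with all $G$-invariant differential operators.

Fix a representation $\pi$ that occurs, and let $M$ be the space of smooth $V$-finite vectors in its isotypic part. Define $A,A',A''$ and $Q=Q_\pi$ as in §3. Thus $A=P_\pi\Omega^\bullet(X)$ and $Q_\pi=P_\pi\mathcal Q$. The subspace $A'$ is a subcomplex, since it is the $\pi$-part of the differential ideal generated by the $(1,0)$-forms annihilating $W$. Similarly $A''$ is a subcomplex.

For $k<2\nu$, Theorem B shows that $\mathcal H^k$ is finite-dimensional. Hence
$$\mathcal H^k=\bigoplus_\pi P_\pi\mathcal H^k\quad\text{(a finite sum)},\qquad P_\pi\mathcal H^k\cong H^k(Q_\pi).\tag{5.1}$$

The differential of $A$ is the relative Lie algebra differential of $(\mathfrak g,V)$. Consider its effect on the pair (weight in $\Lambda$, weight in $\bar\Lambda$).

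- Brackets within $\mathfrak n$ and within $\bar{\mathfrak n}$ give $\partial_0$ and $\bar\partial_0$, which preserve both weights.
- The action of $\mathfrak n$ on $M$ raises the first weight. The action of $\bar{\mathfrak n}$ raises the second.
- A bracket $[\mathfrak g_{-i},\mathfrak g_j]$ with $i,j>0$ and $i\neq j$ raises both weights by $\min(i,j)$. Those with $i=j$ lie in $\mathfrak g_0$ and do not contribute.

So the standing hypotheses of §3 hold. Put
$$C^{p,q}=\big(H^p(\mathfrak n)\otimes H^q(\bar{\mathfrak n},M)\big)^V .$$

**Lemma 3.**

1. *If $H^k(A)\neq0$, then $C^{p,q}\ne0$ for some $p+q=k$.*
2. *If $H^k(A')\neq0$, then $C^{p,q}\ne0$ for some $p+q=k$ with $p>\nu$.*
3. *If $q<\nu$ and $H^q(Q_\pi^{p,\bullet},\bar\partial_{\mathcal Q})\ne0$, then $C^{p,q}\neq0$.*

*Proof.* Filter $A$ and $A'$ by the first weight. The graded differential is the tensor product of $\partial_0$ and the differential of $\bar\Lambda\otimes M$ that computes $H^\bullet(\bar{\mathfrak n},M)$. This gives (1). Together with (3.1) and (3.2), it also gives (2).

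For (3), note that $E^p$ has a single weight. So $\bar\partial$ on $(A/A')^{p,\bullet}=(E^p\otimes\bar\Lambda\otimes M)^V$ is, up to sign, the differential of $\bar\Lambda\otimes M$. Its $q$-th cohomology is a summand of $C^{p,q}$. The kernel of the projection to $Q_\pi^{p,\bullet}$ is $(E^p\otimes\bar I\otimes M)^V$. Filtering this kernel by the second weight and using (3.2) shows that it has no cohomology in degrees at most $\nu$. Thus the projection is an isomorphism on $H^q$ for $q<\nu$. ∎

### 5.4. A vanishing lemma

The reduction to $\bar{\mathfrak n}\cap\mathfrak k$ in the next proof is a method used by Schmid [Sch] for the discrete series. The comparison of extreme weights is modelled on [VZ].

**Lemma 4.** *Suppose $C^{p,q}\neq0$. Then $\pi\cong\pi_x$ for some $x$. For any such $x$ we have $p+q\ge R(x)$. If moreover $x$ is not tame and $q<\nu$, then $p+q\ge R(x)+2$.*

*Proof.* The $V$-module $H^p(\mathfrak n)$ is dual to $H^p(\bar{\mathfrak n})$. By (K), some $U_{w\rho-\rho}$ with $|\Phi_w|=p$ occurs in $H^q(\bar{\mathfrak n},M)$. By (CO) and (SR), $\pi\cong\pi_x$ for some $x$. We may take $x$ to be $\Sigma^+_{\mathfrak k}$-dominant.

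Apply the Hochschild–Serre spectral sequence for the subalgebra $\bar{\mathfrak n}\cap\mathfrak k$, and filter the exterior factor in its coefficients by weight. This shows that $U_{w\rho-\rho}$ occurs in
$$U_\mu\otimes\Lambda^j(\bar{\mathfrak n}\cap\mathfrak p)^*\quad\text{for some }U_\mu\subset H^i(\bar{\mathfrak n}\cap\mathfrak k,M),\qquad i+j=q .$$

We next replace $M$ by a single $K$-type. The Casimir operator $\Omega_G$ is scalar on $M$, and $\Omega_G-2\Omega_K$ is elliptic on the compact manifold $\Gamma\backslash G$. So for any scalar $t$ there is a splitting of $(\mathfrak k,V)$-modules $M=M_0\oplus M_1$, where $M_0=\ker(\Omega_K-t)$ is finite-dimensional and $\Omega_K-t$ is bijective on $M_1$. Choose for $t$ the scalar by which $\Omega_K$ acts on the $U_\mu$-isotypic cohomology, as given by (CO). Then $M_1$ contributes nothing to that cohomology.

By (K), it follows that $\mu=\sigma(\delta+\rho_{\mathfrak k})-\rho_{\mathfrak k}$, where $\delta$ is a $K$-type of $\pi$ and $\ell_K(\sigma)=i$. A highest weight in $U_\mu\otimes\Lambda^j(\bar{\mathfrak n}\cap\mathfrak p)^*$ has the form $\mu-\langle B\rangle$, with $B\subset\Sigma^+_{\mathfrak p}$ and $|B|=j$. We obtain
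$$\sigma(\delta+\rho_{\mathfrak k})=\big(\rho-\langle\Phi_w\rangle\big)+\big(\langle B\rangle-\rho_{\mathfrak p}\big),\qquad q=\ell_K(\sigma)+|B|.\tag{5.2}$$

Evaluate (5.2) on $y=\sigma x$. Put
$$N_{\mathfrak k}=\tfrac12\sum_{\alpha\in\Sigma^+_{\mathfrak k}}|\alpha(y)|,\qquad N_{\mathfrak p}=\tfrac12\sum_{\alpha\in\Sigma^+_{\mathfrak p}}|\alpha(y)| .$$
These numbers are unchanged if $y$ is replaced by $x$. By (VZ), the left side of (5.2) gives
$$\delta(x)+\rho_{\mathfrak k}(x)\ge2N_{\mathfrak p}+N_{\mathfrak k}.$$
Each term on the right side is a half sum of roots with signs, so
$$(\rho-\langle\Phi_w\rangle)(y)\le N_{\mathfrak p}+N_{\mathfrak k},\qquad(\langle B\rangle-\rho_{\mathfrak p})(y)\le N_{\mathfrak p}.$$
Equality must hold throughout. Hence $\Phi_w$ contains every $\alpha\in\Sigma^+$ with $\alpha(y)<0$, and $B$ contains every $\alpha\in\Sigma_{\mathfrak p}^+$ with $\alpha(y)>0$.

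Define
$$a=\#\{\alpha\in\Sigma^+_{\mathfrak p}:\alpha(y)<0\},\quad b=\#\{\alpha\in\Sigma^+_{\mathfrak p}:\alpha(y)>0\},\quad c=\#\{\alpha\in\Sigma^+_{\mathfrak k}:\alpha(y)<0\}.$$
Then $a+b=R(x)$. Since $x$ is dominant, $\ell_K(\sigma)\ge c$. Thus
$$p\ge a+c,\qquad q\ge b+c,\qquad p+q\ge R(x)+2c .$$

Finally, suppose that $x$ is not tame and $q<\nu$. There is a root $\beta$ of positive even degree with $\beta(y)\neq0$. If $\beta(y)>0$, Lemma 2 gives $q\ge b\ge\nu$, a contradiction. So $\beta(y)<0$, and $c\ge1$. ∎

### 5.5. The contribution of each representation

**Lemma 5.** *Let $\pi=\pi_x$ with $x$ tame and $\Sigma_{\mathfrak k}^+$-dominant. Then $\mathfrak k'$ acts trivially on the $K$-type $\delta_x$, and $Q_\pi^{p,q}=0$ unless $q-p=\delta_x(e)$. In particular, every element of $Q_\pi$ is harmonic.*

*Proof.* Since $x$ commutes with $\mathfrak k'$, the space $\mathfrak p_x$ is a $\mathfrak k'$-module. The semisimple algebra $\mathfrak k'$ acts on it with trace zero. So $\delta_x$ vanishes on the Cartan subalgebra of $\mathfrak k'$, which proves the first claim. Since $[e,\mathfrak k]\subset\mathfrak k'$, the element $e$ acts on this $K$-type by the scalar $\delta_x(e)$.

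An element of $A$ is a $V$-map $f:\Lambda^\bullet(\mathfrak g/\mathfrak g_0)\to M$. Suppose that its projection to the $K$-isotypic component of type $\delta$ is nonzero. That component is isotypic under the ideal $\mathfrak k''$, and $x\in\mathfrak k''\subset\mathfrak g_0$. So the projected image of $f$ contains an eigenvector of $x$ with eigenvalue $\delta(x)$.

On the other hand, $x$ acts trivially on $\mathfrak k/\mathfrak g_0$. Its largest eigenvalue on $\Lambda^\bullet(\mathfrak g/\mathfrak g_0)$ is therefore $\delta_x(x)$. Hence $\delta(x)\le\delta_x(x)$, and (VZ) forces $\delta=\delta_x$.

So $f$ takes values in the $K$-isotypic component of type $\delta_x$. On $\Lambda^p\mathfrak g_{-1}\otimes\Lambda^q\mathfrak g_1$, the element $e$ acts by $q-p$. This proves the second claim. Each of $\partial_{\mathcal Q}$, $\bar\partial_{\mathcal Q}$ and their adjoints changes $q-p$, so they all vanish on $Q_\pi$. ∎

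On $H^k(Q_\pi)$, let $F$ and $\bar F$ denote the filtrations by holomorphic and antiholomorphic degree.

**Proposition 6.**

1. *If $\pi$ is not of the form $\pi_x$, then $H^k(Q_\pi)=0$ for $k<2\nu$.*
2. *Let $\pi=\pi_x$ with $x$ not tame, and put $R=R(x)$. Then $H^k(Q_\pi)=0$ for $k<\min(R,2\nu)$.*
3. *In case (2), suppose that $R<2\nu$. Then $H^R(Q_\pi)\neq0$, but $F^p$ and $\bar F^p$ vanish on it for all $p>R-\nu$.*

*Proof.* Replacing $e$ by $-e$ exchanges $A'$ with $A''$ and $F$ with $\bar F$. It does not change $\nu$, $R$ or tameness. So it suffices to prove statements about $A'$ and $F$.

In case (1), Lemmas 3 and 4 show that $A$, $A'$ and $A''$ are acyclic. Lemma 1 gives the claim.

Now let $\pi=\pi_x$ with $x$ not tame. Suppose that $H^k(A')\ne0$ with $k\le2\nu$. By Lemma 3(2), $C^{p,q}\neq0$ for some $p+q=k$ with $p>\nu$. Then $q<\nu$, so Lemma 4 gives $k\ge R+2$. Thus $A'$ and $A''$ have no cohomology in degrees at most $\min(2\nu,R+1)$. By Lemma 1,
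$$H^k(Q_\pi)\cong H^k(A)\qquad\text{for }k\le\min(2\nu-1,R).\tag{5.3}$$
Lemmas 3(1) and 4 give $H^k(A)=0$ for $k<R$. This proves (2).

For (3), Matsushima's formula [BW, Chapter VII] and (VZ) give a nonzero harmonic $R$-form $\eta$ on $\Gamma\backslash G/K$ with $P_\pi\eta=\eta$. Its pullback to $X$ is not exact. Indeed, multiplying the pullback by the Euler class of the vertical tangent bundle and integrating over the fibres gives $\chi(K/V)[\eta]$, and $\chi(K/V)>0$. So $H^R(A)\neq0$, and (5.3) gives $H^R(Q_\pi)\neq0$.

If $p>R-\nu$ and $q=R-p$, then $q<\nu$. Lemmas 3(3) and 4 give $H^q(Q^{p,\bullet}_\pi,\bar\partial_{\mathcal Q})=0$. So the component of type $(p,q)$ of a closed element of $F^pQ_\pi^R$ equals $\bar\partial_{\mathcal Q}v$ for some $v\in Q_\pi^{p,q-1}$. Subtracting $d_{\mathcal Q}v$ moves the element into $F^{p+1}$. Iterating shows that it is exact. ∎

### 5.6. End of the proof

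**(c) implies (a).** Let $k\le m$. By (5.1) and Proposition 6, only representations $\pi_x$ with $x$ tame contribute to $\mathcal H^k$. For each of them, Lemma 5 gives $P_\pi\mathcal H^k=Q_\pi^k$, and this space has a single type $(p,q)$.

**(a) implies (b).** The spaces $\mathcal Q^{p,q}$ are mutually orthogonal, so under (a) the orthogonal projection onto $\mathcal H^k$ preserves types. By Theorem B it sends a closed form to its harmonic representative. Hence $H_{\mathcal J}^{p,q}\cong\mathcal H^k\cap\mathcal Q^{p,q}$, and
$$H^k_{\mathcal J}=\bigoplus_{p+q=k}H^{p,q}_{\mathcal J},\qquad F^p=\bigoplus_{p'\ge p}H^{p',k-p'}_{\mathcal J}.$$
Since $\overline{H^{p,q}_{\mathcal J}}=H^{q,p}_{\mathcal J}$, the space $H^k_{\mathcal J}$ is pure.

**(b) implies (c).** Suppose that $\pi=\pi_x$ occurs, that $x$ is not tame, and that $R=R(x)\le m$. Purity gives
$$H^R_{\mathcal J}=F^\nu+\overline{F^{R-\nu+1}}.$$
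Since $R<2\nu$, both $\nu$ and $R-\nu+1$ exceed $R-\nu$. By Proposition 6(3), $P_\pi$ kills the right side but not the left side. This is a contradiction.

Lemma 2 gives $r\ge\nu$. For $m<r$, condition (c) holds for every $\Gamma$. ∎

## 6. Proof of Corollary D

Here $G=\mathrm{Sp}(2g,\mathbb R)$ if $n$ is odd, and $G=\mathrm{SO}_0(s,t)$ if $n$ is even. In both cases $\mathfrak g$ is simple.

The weights of the standard representation are $\pm\epsilon_a$, together with $0$ in odd dimension. Call $\epsilon(e)$ the *level* of a weight $\epsilon$. There are $h^{p,n-p}$ weights of level $p-n/2$. The roots are the differences $\epsilon-\epsilon'$ of distinct weights, except that $\epsilon'=-\epsilon$ is excluded when $n$ is even.

**Step 1: $\nu\ge h$.** Choose $w\in\mathsf W^1$ of length $\nu+1$ such that $\Phi_w$ contains a root of degree at least two. It suffices to find $h$ roots of degree one in $\Phi_w$. Note that if a sum of two positive roots lies in $\Phi_w$, then so does one of the summands.

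Let $\beta=\epsilon-\epsilon'\in\Phi_w$ have minimal degree among the roots of degree at least two. Let $i$ and $j$ be the levels of $\epsilon$ and $\epsilon'$.

Suppose $i-j=2$. There are at least $h$ weights $\eta$ of level $i-1$. For each of them, one of the degree-one roots $\epsilon-\eta$ and $\eta-\epsilon'$ lies in $\Phi_w$. Different weights $\eta\neq\eta'$ give different roots. Indeed, $\epsilon-\eta=\eta'-\epsilon'$ would force $\epsilon+\epsilon'=\eta+\eta'=0$. Then $i=1$, so $n$ would be even and $\beta=2\epsilon$ would not be a root.

Suppose $i-j\ge3$ and $i+j\ne1$. For each $\eta$ of level $i-1$, the difference $\eta-\epsilon'$ is a root. By minimality it is not in $\Phi_w$, so $\epsilon-\eta\in\Phi_w$. If $i+j=1$, argue in the same way with the weights of level $j+1$. This proves $\nu\geq h$.

**Step 2: purity for $m<m_*$.** In weight two, $r\ge\nu\ge h^{1,1}$.

In general, a nontrivial irreducible unitary representation of $G$ has no $(\mathfrak g,K)$-cohomology below the real rank of $G$ [BW, Chapter V, §3]. The $\pi_x$ are unitarizable [Vo], so (VZ) gives $r\ge\operatorname{rk}_{\mathbb R}G$. The real rank is

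- $h^{3,0}+h^{2,1}$ in weight three;
- $\min(2h^{3,1},\,h^{2,2}+2h^{4,0})$ in weight four;
- at least $2h$ in every weight $n\ge5$.

Thus $\min(2\nu,r)\ge m_*$ in all cases, and Theorem C applies.

**Step 3: optimality.** In the listed cases $m_*<2h\le2\nu$. It suffices to find $\Gamma$ such that some $\pi_x$, with $x$ not tame and $R(x)\le m_*$, occurs in $L^2(\Gamma\backslash G)$. Theorem C then shows that purity fails in some degree at most $m_*$. By Step 2 that degree is $m_*$.

*Weight three.* Here $m_*=g$ and $\mathfrak k'=\mathfrak{sl}_g$. A nonzero tame $x$ is central in $\mathfrak k$, and so has $R(x)=g(g+1)/2>g$.

Anderson [An] constructed torsion-free cocompact lattices in $\mathrm{Sp}(2g,\mathbb R)$ for which $\Gamma\backslash G/K$ has a nonzero holomorphic $g$-form. Such a form is not invariant. By Matsushima's formula and the classification in [VZ], some $\pi_x$ with $x\ne0$ and $R(x)\le g$ occurs. This $x$ is not tame.

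*Weights two and four.* Write $G=\mathrm{SO}_0(s,t)$ with $s=2h^{n/2+1,n/2-1}$. In the listed cases $s\ge4$ and $t=m_*$. The ideal $\mathfrak k'$ meets $\mathfrak{so}_s$ nontrivially, because $\mathfrak g_2\cap\mathfrak{so}_s\cong\Lambda^2\mathbb C^{s/2}$.

Millson and Raghunathan [MR] constructed a torsion-free cocompact lattice $\Gamma$ and a closed oriented totally geodesic $t$-cycle $Z\subset\Gamma\backslash G/K$, associated with $\mathrm{SO}_0(1,t)$, whose Poincaré dual is not represented by an invariant form. So some harmonic $t$-form $\eta$, orthogonal to the invariant forms, has $\int_Z\eta\neq0$. By Matsushima's formula and [VZ], we may assume that $\eta$ is $\pi_x$-isotypic, with $x\ne0$ dominant and $R(x)\le t$.

View $\eta$ as a $K$-map on $\Lambda^t\mathfrak p$, where $\mathfrak p=\mathbb C^s\otimes\mathbb C^t$. The largest eigenvalue of $x$ on $\Lambda^\bullet\mathfrak p$ is $\delta_x(x)$. So by (VZ), $\eta$ takes values in the isotypic component of the nontrivial $K$-type $\delta_x$.

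Since $\int_Z\eta\ne0$, this map is nonzero on a line $\Lambda^t(v\otimes\mathbb C^t)$ with $v\in\mathbb R^s$. That line is fixed pointwise by $\mathrm{SO}(s-1)\times\mathrm{SO}(t)$. The $K$-type $\delta_x$ is therefore a space of spherical harmonics of positive degree on $\mathbb R^s$. The algebra $\mathfrak{so}_s$ acts faithfully on such a space, also when $s=4$. Hence $\mathfrak k'$ acts nontrivially on it, and Lemma 5 shows that $x$ is not tame. ∎
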